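\documentclass[reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\Div}{div}
\allowdisplaybreaks

\begin{document}

\title[A short proof of the particle approximation]{A short proof of the quantitative particle approximation of the stochastic 2D Navier--Stokes equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
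We give a short proof of the relative entropy estimate of Shao and Zhao for point vortices with random intensities, individual noise and environmental noise. The observation behind it is that, in the entropy balance, the Biot--Savart kernel $K(x-y)$ can be replaced without error by the bounded kernel $K(x-y)(\rho(x)-\rho(y))/\rho(x)$, where $\rho$ is the limit density. Hoeffding's lemma then closes the estimate. The large deviation theorem of Jabin and Wang is not needed in any form.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and main results}
This note gives an elementary derivation, with a rate, of the stochastic 2-dimensional Navier--Stokes equation in vorticity form,
\begin{equation}\label{ns}
\mathrm{d}v=\big(\Delta v-K*v\cdot\nabla v\big)\dd t-\sum_{k=1}^d\sigma_k\cdot\nabla v\circ\mathrm{d}W^k_t,\qquad (t,x)\in[0,T]\times\T^2,
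\end{equation}
from the stochastic point vortex model
\begin{equation}\label{vortex}
\mathrm{d}X_i=\frac1N\sum_{j\ne i}\xi_jK(X_i-X_j)\dd t+\sqrt2\dd B_i+\sum_{k=1}^d\sigma_k(X_i)\circ\mathrm{d}W^k_t,\qquad i=1,\dots,N.
\end{equation}
Here $\T^2=[-\pi,\pi]^2$, and the Biot--Savart kernel is
\[
K=\nabla^\perp G,\qquad G(x)=\sum_{n\in\mathbb Z^2\setminus\{0\}}\frac{e^{in\cdot x}}{|n|^2},\qquad \nabla^\perp=(\partial_2,-\partial_1).
\]
The fields $\sigma_k$ are smooth and divergence free. The $W^k$ are real Brownian motions and the $B_i$ are planar ones. Each $X_i(0)$ has density $\bar\rho_0$, and each intensity $\xi_i$ has law $\nu$, with mean $m$. All these random objects are independent.

Without environmental noise, propagation of chaos for \eqref{vortex} is due to Osada \cite{Osada} and to Fournier, Hauray and Mischler \cite{FHM}. The first rate was found by Jabin and Wang \cite{JW}, using relative entropy. Their method has since given bounds that are uniform in time \cite{GLM}, that allow general intensities \cite{Wynter,FW}, and that are sharp for marginals \cite{Wang}. With environmental noise, Coghi and Flandoli \cite{CF} treated Lipschitz kernels, Rosenzweig \cite{Ros} inviscid vortices, and Nikolaev \cite{Nik} bounded square integrable kernels. The entropy estimate for the full model \eqref{vortex} is the main theorem of Shao and Zhao \cite{SZ}, and this is the result we reprove.

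To state it, put $X^N=(X_1,\dots,X_N)$, $\xi^N=(\xi_1,\dots,\xi_N)$, $\bar\rho_t=v_t/m$, and
\[
F^N_t:=\mathcal L\big((X^N(t),\xi^N)\,\big|\,\mathcal F^W_T\big),\qquad
\bar F^N_t:=\bar\rho_t^{\otimes N}(\bx)\dd\bx\;\nu^{\otimes N}(\mathrm{d}\bz).
\]
We write $H$ for the relative entropy and $H_N=H/N$ for its normalization.

\begin{theorem}\label{main}
Suppose that
\begin{enumerate}
\item $\bar\rho_0\in H^3(\T^2)$ and $a:=\inf\bar\rho_0>0$;
\item $\nu$ is supported in a bounded interval $[-M,M]$, and $m>0$.
\end{enumerate}
Let $v$ be the solution of \eqref{ns} with $v_0=m\bar\rho_0$, in the sense of Definition \ref{defns}. Then, almost surely, for all $t\in[0,T]$,
\begin{equation}\label{explicit}
H(F^N_t|\bar F^N_t)\le\exp\bigg(\frac{4\kappa^2M^2}{m^2a^2}\int_0^t\|\nabla v_s\|_{L^\infty}^2\dd s\bigg)-1,
\end{equation}
where $\kappa$ is the universal constant in \eqref{kernel}. In particular, with $C_{\xi,0}$ a universal multiple of $M^2/(ma)^2$,
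\begin{equation}\label{sz1}
\sup_{[0,T]}H_N(F^N_t|\bar F^N_t)\le\frac1N\exp\bigg(C_{\xi,0}\int_0^T\big(\|v_t\|_{H^4}^2+1\big)\dd t\bigg)\qquad\PP\text{-a.s.},
\end{equation}
and
\begin{equation}\label{sz2}
\E\bigg[\exp\bigg(-C_{\xi,0}\int_0^T\big(\|v_t\|_{H^4}^2+1\big)\dd t\bigg)\sup_{[0,T]}H_N(F^N_t|\bar F^N_t)\bigg]\le\frac1N.
\end{equation}
\end{theorem}

The estimates \eqref{sz1} and \eqref{sz2} are those of \cite[Theorem 1.1]{SZ}. The statement above is slightly stronger: $\nu$ need not have a density, the constant does not depend on $\|v_0\|_{L^2}$, and \eqref{explicit} involves only one derivative of $v$.

Since $F^N_t$ is symmetric and $\bar F^N_t$ is a product, the relative entropy of their $k$-marginals is at most $kH_N(F^N_t|\bar F^N_t)$. Pinsker's inequality therefore gives the following, as in \cite{SZ}.

\begin{corollary}
Under the hypotheses of Theorem \ref{main}, the marginals $F^{N,k}_t$, $k\le N$, satisfy almost surely
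\[
\sup_{[0,T]}\bigg\|\int_{\R^k}z_1\cdots z_k\,F^{N,k}_t(\cdot,\mathrm{d}z_1\cdots\mathrm{d}z_k)-v_t^{\otimes k}\bigg\|_{TV}
\le M^k\sqrt{\frac{2k}{N}}\exp\bigg(\frac{2\kappa^2M^2}{m^2a^2}\int_0^T\|\nabla v_t\|_{L^\infty}^2\dd t\bigg).
\]
\end{corollary}

\subsection{Methodology and difficulties}
We use the relative entropy method of \cite{JW}, applied to conditional laws as in \cite{SZ}. With $f=\mathrm{d}F^N/\mathrm{d}\bar F^N$, the entropy balance formally reads
\begin{equation}\label{formal}
\frac{\mathrm{d}}{\mathrm{d}t}H(F^N|\bar F^N)=-\int\frac{|\nabla f|^2}{f}\dd\bar F^N+\sum_i\int\Big(\frac1N\sum_{j\ne i}z_jK(x_i-x_j)-K*v(x_i)\Big)\cdot\nabla_if\dd\bar F^N.
\end{equation}
For a bounded kernel it is well known how to continue. Young's inequality leaves the square of a sum of independent bounded variables, which is controlled by sub-Gaussian concentration; see \cite[Theorem 3]{JW} and \cite{Jabir,Lacker} for arguments of this kind. The difficulty is that $K$ is not even square integrable.

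The proof in \cite{SZ} follows \cite{JW} at this point. It writes $K=\Div V$ with a bounded matrix $V$ and integrates by parts. This produces an additional double sum over the particles, involving $\nabla^2\bar\rho$. Its exponential moment is bounded by the large deviation theorem with two cancellations, \cite[Theorem 4]{JW}, whose original proof is a long combinatorial argument. The earlier simplifications known to us shorten the proof of that theorem: Lim, Lu and Nolen \cite{LLN} use martingale moment inequalities, and Guo, Liang and Wang use generating functions (as reported in \cite[Section 4]{Cheng}). Related bounds are obtained in \cite{DGR} from decoupling and tail inequalities for $U$-statistics.

In our proof the additional double sum never appears. We split
\begin{equation}\label{split}
K(x-y)=K(x-y)\,\frac{\bar\rho(x)-\bar\rho(y)}{\bar\rho(x)}+K(x-y)\,\frac{\bar\rho(y)}{\bar\rho(x)}.
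\end{equation}
The first term is bounded, because $|K(x)|\lesssim1/|x|$ and $\bar\rho$ is Lipschitz. The second term, once multiplied by the weight $\bar\rho(x)$, is divergence free in $x$. It is thus orthogonal to gradients and contributes nothing to \eqref{formal}. So the argument for bounded kernels applies directly.

This use of \eqref{split} is the new ingredient, and we have not seen it elsewhere. Its closest relative is the classical symmetrization of an odd kernel \cite{Schochet}, which in \cite{JW} leads to $K(x-y)\cdot(\nabla\log\bar\rho(x)-\nabla\log\bar\rho(y))$. That device needs equal intensities and two derivatives of $\bar\rho$, and it still calls for the large deviation theorem.

To make \eqref{formal} rigorous we use three known ideas. First, for a smoothed kernel the conditional density is an average over stochastic characteristics (compare \cite{Kunita,CI} and \cite[Section 5]{SZ}), which gives its regularity and its positive lower bound at once. Second, the environmental noise cancels in the entropy balance, as observed in \cite{SZ} (see also \cite{Nik}); we deduce this from a single chain rule. Third, as in \cite{GLM,Wang}, we remove the smoothing only after Gronwall's lemma, by lower semicontinuity. Thus no singular term of \eqref{formal} has to be passed to the limit, and the Fisher information estimates used for that purpose in \cite{SZ} are not needed.

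\medskip
\noindent\textbf{Organization of the paper:}
Section \ref{sec:pre} fixes the setting and recalls two textbook inequalities. Section \ref{sec:fp} contains the formula for the conditional density and the chain rule. Theorem \ref{main} is proved in Section \ref{sec:quant}, where Lemma \ref{key} is the main step. So that nothing rests on \cite{SZ}, we also give short proofs of well-posedness, for \eqref{ns} in Section \ref{sec:ns} and for \eqref{vortex} in Appendix \ref{app}.

\medskip
\noindent\textbf{Notations:}
\begin{enumerate}
\item For $x\in\T^2$, $|x|$ is the distance to $0$. We write $\bx=(x_1,\dots,x_N)\in\T^{2N}$ for positions, $\bz=(z_1,\dots,z_N)\in[-M,M]^N$ for intensities, and $\nabla_i=\nabla_{x_i}$. Derivatives never act on $\bz$.
\item $(\mathcal F^W_t)$ is the normal filtration of $W=(W^1,\dots,W^d)$. The conditional laws of a continuous process are taken to be the time marginals of a regular conditional law of its path. This is the version that is weakly continuous in $t$.
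\item $\langle\cdot,\cdot\rangle$ is the $L^2$ pairing, and the constant $C$ may change from line to line.
\end{enumerate}

\section{Preliminary}\label{sec:pre}

\subsection{Assumptions and the smoothed kernel}
The hypotheses of Theorem \ref{main} are in force throughout. Since $-\Delta G=4\pi^2\delta_0-1$, the function $G$ is smooth away from $0$, and $G+2\pi\log|x|$ is smooth on $\{|x|<\pi\}$. Fix a smooth radial function $\chi$ on $\R^2$ with $\chi(x)=\log|x|$ for $|x|\ge1$. For $0<\eps\le1/2$, define $G_\eps$ by replacing $\log|x|$ with $\log\eps+\chi(x/\eps)$ on $\{|x|\le\eps\}$, and put $K_\eps=\nabla^\perp G_\eps$. Then $K_\eps$ is smooth, odd and divergence free, and it equals $K$ on $\{|x|\ge\eps\}$. By scaling, there are universal constants $\kappa$ and $C$ such that
\begin{equation}\label{kernel}
|x|\,|K_\eps(x)|\le\kappa,\qquad\|K_\eps-K\|_{L^1}\le C\eps.
\end{equation}

\subsection{Relative entropy and concentration}
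For probability measures on a Polish space, $H(P|Q)=\int f\log f\dd Q$ if $P=fQ$, and $H(P|Q)=\infty$ if $P$ has no density with respect to $Q$. The Donsker--Varadhan formula \cite[Lemma 1.4.3]{DE} says that
\begin{equation}\label{dv}
H(P|Q)=\sup_\phi\Big\{\int\phi\dd P-\log\int e^\phi\dd Q\Big\},
\end{equation}
where $\phi$ ranges over bounded measurable functions. In particular, $H(\cdot|Q)$ is lower semicontinuous in total variation. The only concentration estimate we need is the following standard one.

\begin{lemma}\label{hoeffding}
Let $Y_1,\dots,Y_n$, with $n\le N$, be independent random vectors in $\R^2$ such that $|Y_j|\le\Lambda$, where $\Lambda>0$. Then $S=\sum_j(Y_j-\E Y_j)$ satisfies $\E\exp\big(|S|^2/(4N\Lambda^2)\big)\le2$.
\end{lemma}

\begin{proof}
Hoeffding's lemma \cite{Hoeffding} states that $\E e^{Y-\E Y}\le e^{c^2/2}$ for a real random variable with $|Y|\le c$. Hence $\E e^{\theta\cdot S}\le e^{N\Lambda^2|\theta|^2/2}$ for $\theta\in\R^2$. Take $\theta=\gamma/\sqrt{2N\Lambda^2}$, with $\gamma$ an independent standard Gaussian vector in $\R^2$, and average over $\gamma$. This gives $\E e^{|S|^2/(4N\Lambda^2)}\le\E e^{|\gamma|^2/4}=2$.
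\end{proof}

\subsection{Definitions of solutions}
Let $L_k=\Sigma_k\cdot\nabla$, where $\Sigma_1,\dots,\Sigma_d$ are smooth divergence-free fields on a torus $\T^D$. An equation
\begin{equation}\label{transport}
\mathrm{d}h=g\dd t-\sum_kL_kh\circ\mathrm{d}W^k
\end{equation}
is understood against smooth test functions. Its It\^o form is $\mathrm{d}h=(g+\frac12\sum_kL_k^2h)\dd t-\sum_kL_kh\dd W^k$. We use the same notions of solution as \cite{SZ}.

\begin{definition}\label{defns}
A (probabilistically strong) solution of \eqref{ns} is a continuous $(\mathcal F^W_t)$-adapted $L^2(\T^2)$-valued process $v$ that satisfies \eqref{ns} in the above sense and has the following properties.
\begin{enumerate}
\item Almost surely, for all $t$, we have $v_t\ge\inf v_0$, $\|v_t\|_{L^\infty}\le\|v_0\|_{L^\infty}$ and $\|v_t\|_{L^2}\le\|v_0\|_{L^2}$.
\item $\E\int_0^T\|v_t\|_{H^4}^2\dd t+\E\sup_{[0,T]}\|v_t\|_{H^2}^2<\infty$.
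\end{enumerate}
A (probabilistically strong) solution of \eqref{vortex} is a continuous process that satisfies \eqref{vortex} in integral form and is adapted to the normal filtration generated by $X^N(0)$, $\xi^N$ and the Brownian motions.
\end{definition}

\section{Stochastic Fokker--Planck equation}\label{sec:fp}

We keep the notation of \eqref{transport}. Let $B$ be a $D$-dimensional Brownian motion independent of $W$, and let $\E^B$ denote integration over $B$ with $W$ frozen. Let $b_t(x)$ be a divergence-free, $(\mathcal F^W_t)$-progressive field on $\T^D$ such that $b$ and each of its $x$-derivatives are bounded by deterministic constants. (In Section \ref{sec:quant}, $b$ is not random.) By \cite[Sections 4.3 and 4.6]{Kunita}, the equation
\[
\mathrm{d}\Phi_t=b_t(\Phi_t)\dd t+\sqrt2\dd B_t+\sum_k\Sigma_k(\Phi_t)\circ\mathrm{d}W^k_t,\qquad\Phi_0(x)=x,
\]
generates a continuous flow of smooth volume-preserving diffeomorphisms of $\T^D$. Each moment of each $x$-derivative of $\Phi_t(x)$ is bounded, uniformly in $t\le T$ and $x$, in terms of the bounds on the coefficients.

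\begin{lemma}\label{density}
Let $p_0\in C(\T^D)\cap H^n(\T^D)$ and put $p_t:=\E^B[p_0\circ\Phi_t^{-1}]$. Then $p$ is adapted and continuous in $(t,x)$, and
\[
\inf p_0\le p_t\le\sup p_0,\qquad\sup_{[0,T]}\E\|p_t\|_{H^n}^2\le C\|p_0\|_{H^n}^2,
\]
where $C$ depends on $b$ only through its bounds. Moreover,
\begin{gather}
\langle\varphi,p_t\rangle=\E^B\int\varphi(\Phi_t(x))\,p_0(x)\dd x\qquad\text{for all }\varphi\in C(\T^D),\label{law}\\
\mathrm{d}p=(\Delta p-b\cdot\nabla p)\dd t-\sum_kL_kp\circ\mathrm{d}W^k.\label{fp}
\end{gather}
\end{lemma}

\begin{proof}
Adaptedness, continuity and the pointwise bounds are clear from the definition, and \eqref{law} is a volume-preserving change of variables. Since $\det\nabla\Phi_t=1$, the derivatives of $\Phi_t^{-1}$ at $\Phi_t(x)$ are polynomials in the derivatives of $\Phi_t$ at $x$. The same change of variables and the moment bounds therefore give $\E\|p_0\circ\Phi_t^{-1}\|_{H^n}^2\le C\|p_0\|_{H^n}^2$. The bound on $p_t$ follows by Jensen's inequality.

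For smooth $\varphi$, It\^o's formula reads
\begin{equation}\label{ito}
\mathrm{d}\varphi(\Phi_t)=\Big(\Delta\varphi+b\cdot\nabla\varphi+\frac12\sum_kL_k^2\varphi\Big)(\Phi_t)\dd t+\sqrt2\,\nabla\varphi(\Phi_t)\cdot\mathrm{d}B+\sum_kL_k\varphi(\Phi_t)\dd W^k.
\end{equation}
Integrate against $p_0$ and apply $\E^B$. This removes the $\mathrm{d}B$ integral and commutes with the other integrals, as one checks first for simple integrands and then by the It\^o isometry. By \eqref{law}, and because $b\cdot\nabla$ and $L_k$ are antisymmetric, the result is the weak form of \eqref{fp}.
\end{proof}

The next lemma says that the environmental noise does not affect integrals of the form $\int\Psi(h)\dd x$.

\begin{lemma}\label{chain}
Let $h$ be a continuous adapted $L^2(\T^D;\R^n)$-valued process solving \eqref{transport} componentwise, with $\E\int_0^T(\|h\|_{H^2}^2+\|g\|_{L^2}^2)\dd t<\infty$. Suppose that $h$ takes its values in a fixed compact convex set, and that $\Psi$ is smooth near this set. Then, almost surely, for all $t$,
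\[
\int\Psi(h_t)\dd x=\int\Psi(h_0)\dd x+\int_0^t\!\!\int\Psi'(h_s)\,g_s\dd x\dd s.
\]
\end{lemma}

\begin{proof}
Mollify the It\^o form of \eqref{transport} in $x$, apply the finite-dimensional It\^o formula at each point, and integrate in $x$. The mollifier can then be removed, since $\Psi'$ and $\Psi''$ are bounded and continuous on the convex set, while $g$, $L_kh$ and $L_k^2h$ are square integrable in $(\omega,t,x)$. We obtain
\begin{align*}
\mathrm{d}\int\Psi(h)\dd x={}&\int\Psi'(h)g\dd x\dd t-\sum_k\int\Psi'(h)L_kh\dd x\dd W^k\\
&+\frac12\sum_k\int\big[\Psi'(h)L_k^2h+\Psi''(h)(L_kh,L_kh)\big]\dd x\dd t.
\end{align*}
The last two integrands are $L_k[\Psi(h)]$ and $L_k^2[\Psi(h)]$, where $\Psi(h)\in W^{2,1}$. Their integrals vanish because $\Div\Sigma_k=0$.
\end{proof}

\section{Quantitative convergence}\label{sec:quant}

\subsection{Stochastic point vortex model}\label{sec:model}
Let $X^\eps$ be the solution of \eqref{vortex} with $K_\eps$ in place of $K$, and let $F^\eps_t=\mathcal L((X^\eps(t),\xi^N)|\mathcal F^W_T)$. For fixed intensities $\bz$, this is the situation of Section \ref{sec:fp} with
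\[
D=2N,\qquad\Sigma_k(\bx)=(\sigma_k(x_1),\dots,\sigma_k(x_N)),\qquad b_i(\bx,\bz)=\frac1N\sum_{j\ne i}z_jK_\eps(x_i-x_j).
\]
Let $p_t(\bx,\bz)$ be given by Lemma \ref{density} with $p_0=\bar\rho_0^{\otimes N}\in C\cap H^2$. Viewing $\bz$ as additional coordinates that do not move, we see that the flow $\Phi^{\bz}_t$, and hence $p$, is jointly continuous in $(t,\bx,\bz)$, and that $X^\eps(t)=\Phi^{\xi^N}_t(X^N(0))$. By independence and \eqref{law}, almost surely, for all $t$,
\begin{equation}\label{Feps}
F^\eps_t=p_t(\bx,\bz)\dd\bx\;\nu^{\otimes N}(\mathrm{d}\bz),\qquad a^N\le p_t\le\|\bar\rho_0\|_{L^\infty}^N.
\end{equation}
The vortices do not collide, so the smoothing is rarely felt. The precise statement is proved in Appendix \ref{app}.

\begin{proposition}\label{nocollision}
The system \eqref{vortex} has a unique solution $X^N$. For fixed $N$, the probability that the paths $X^\eps$ and $X^N$ differ on $[0,T]$ tends to $0$ as $\eps\to0$.
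\end{proposition}

\subsection{Evolving the relative entropy}
The interaction term is controlled by the following inequality, which involves neither time nor noise.

\begin{lemma}\label{key}
Let $\rho\ge a$ be a Lipschitz probability density on $\T^2$, and put
\[
Q=\rho^{\otimes N}(\bx)\dd\bx\;\nu^{\otimes N}(\mathrm{d}\bz),\qquad\Lambda=\kappa M\|\nabla\rho\|_{L^\infty}/a.
\]
Let $f$ be a probability density with respect to $Q$, bounded above and away from zero, with $\nabla f\in L^2(Q)$. Then
\[
\sum_i\int\big(b_i-mK_\eps*\rho(x_i)\big)\cdot\nabla_if\dd Q\le\frac12\int\frac{|\nabla f|^2}{f}\dd Q+4\Lambda^2\big(1+H(fQ|Q)\big).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: passing to a bounded kernel.} Define
\[
A(x,y)=K_\eps(x-y)\,\frac{\rho(x)-\rho(y)}{\rho(x)},\qquad\bar A(x)=m\int A(x,y)\rho(y)\dd y.
\]
By \eqref{kernel}, $|zA(x,y)|\le\Lambda$ for $|z|\le M$, and so $|\bar A|\le\Lambda$. Fix $y$ and all the variables other than $x_i$. Since $\Div K_\eps=0$,
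\[
\int_{\T^2}\big(K_\eps(x_i-y)-A(x_i,y)\big)\cdot\nabla_if\;\rho(x_i)\dd x_i=\rho(y)\int_{\T^2}K_\eps(x_i-y)\cdot\nabla_if\dd x_i=0.
\]
We use this identity with $y=x_j$ for each $j\ne i$, and we also integrate it against $m\rho(y)\dd y$. It shows that the left-hand side in the lemma equals
\[
\sum_i\int\beta_i\cdot\nabla_if\dd Q,\qquad\text{where}\quad\beta_i=\frac1N\sum_{j\ne i}z_jA(x_i,x_j)-\bar A(x_i).
\]
By Young's inequality, this is at most $\frac12\int|\nabla f|^2/f\dd Q+\frac12\sum_i\int|\beta_i|^2f\dd Q$.

\emph{Step 2: concentration.} We may assume $\Lambda>0$, since otherwise $\beta_i=0$. Write
\[
N\beta_i=S_i-\bar A(x_i),\qquad S_i=\sum_{j\ne i}\big(z_jA(x_i,x_j)-\bar A(x_i)\big).
\]
Under $Q$ and given $x_i$, the vectors $z_jA(x_i,x_j)$, $j\ne i$, are independent, are bounded by $\Lambda$, and have mean $\bar A(x_i)$. Lemma \ref{hoeffding} and \eqref{dv}, with $\phi=|S_i|^2/(4N\Lambda^2)$, give
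\[
\int|S_i|^2f\dd Q\le4N\Lambda^2\big(H(fQ|Q)+\log2\big).
\]
Since $\frac12|\beta_i|^2\le(|S_i|^2+\Lambda^2)/N^2$, we conclude that
\[
\frac12\sum_i\int|\beta_i|^2f\dd Q\le4\Lambda^2\Big(H(fQ|Q)+\log2+\frac1{4N}\Big)\le4\Lambda^2\big(H(fQ|Q)+1\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $N$ and $\eps$. Put
\[
q_t=\bar\rho_t^{\otimes N},\qquad f_t=p_t/q_t,\qquad\bar b_i=K*v_t(x_i),\qquad H^\eps(t)=H(F^\eps_t|\bar F^N_t).
\]
By \eqref{Feps} and Definition \ref{defns}, $p$ and $\bar\rho$ lie between positive constants, with $\bar\rho\ge a$. In particular $H^\eps$ is bounded. Also $f_0=1$.

\emph{Step 1: the entropy balance.} For fixed $\bz$, apply Lemma \ref{chain} on $\T^{2N}$ to
\[
h=\big(p(\bx,\bz),\bar\rho(x_1),\dots,\bar\rho(x_N)\big),\qquad\Psi(r_0,\dots,r_N)=r_0\log\frac{r_0}{r_1\cdots r_N}.
\]
By \eqref{fp} and \eqref{ns}, all components of $h$ solve equations of the form \eqref{transport} with the same operators $L_k$. They have the required regularity by Lemma \ref{density} and Definition \ref{defns}. Hence $t\mapsto\int p\log f\dd\bx$ is absolutely continuous. Since $b$ and $\bar b$ are divergence free and $\nabla p=f\nabla q+q\nabla f$, its derivative is
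\begin{align*}
&\int(1+\log f)\Div(\nabla p-bp)\dd\bx-\int f\Div(\nabla q-\bar bq)\dd\bx\\
&\qquad=-\int\frac{\nabla f}{f}\cdot(\nabla p-bp)\dd\bx+\int\nabla f\cdot(\nabla q-\bar bq)\dd\bx
=\int\Big(-\frac{|\nabla f|^2}{f}+(b-\bar b)\cdot\nabla f\Big)q\dd\bx.
\end{align*}
The $H^2$ bound of Lemma \ref{density} is uniform in $\bz$, so Fubini's theorem allows us to integrate against $\nu^{\otimes N}$. Thus, almost surely, for all $t$,
\begin{equation}\label{balance}
H^\eps(t)=\int_0^t\!\!\int\Big(-\frac{|\nabla f_s|^2}{f_s}+\sum_i(b_i-\bar b_i)\cdot\nabla_if_s\Big)\dd\bar F^N_s\dd s.
\end{equation}

\emph{Step 2: Gronwall's lemma.} Let $\Lambda_s=\kappa M\|\nabla v_s\|_{L^\infty}/(ma)$. Since $\|\nabla v_s\|_{L^\infty}\le C\|v_s\|_{H^4}$, we have $\int_0^T\Lambda_s^2\dd s<\infty$ almost surely. Split
\[
b_i-\bar b_i=\big(b_i-mK_\eps*\bar\rho_s(x_i)\big)+(K_\eps-K)*v_s(x_i).
\]
To the first part we apply Lemma \ref{key} with $\rho=\bar\rho_s$. The second part is bounded by $\delta_\eps:=C\eps\|v_0\|_{L^\infty}$, by \eqref{kernel}. By Young's inequality, it contributes at most $\frac12\int|\nabla f_s|^2/f_s\dd\bar F^N_s+\frac12N\delta_\eps^2$ to the inner integral in \eqref{balance}. The gradient terms cancel, and we are left with
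\[
H^\eps(t)\le\frac12NT\delta_\eps^2+4\int_0^t\Lambda_s^2\big(1+H^\eps(s)\big)\dd s.
\]
Therefore, almost surely, for all $t$,
\begin{equation}\label{gronwall}
1+H^\eps(t)\le\Big(1+\frac12NT\delta_\eps^2\Big)\exp\Big(4\int_0^t\Lambda_s^2\dd s\Big).
\end{equation}

\emph{Step 3: removing the smoothing.} We have
\[
\sup_{[0,T]}\|F^\eps_t-F^N_t\|_{TV}\le2\,\PP\big(X^\eps\ne X^N\,\big|\,\mathcal F^W_T\big).
\]
By Proposition \ref{nocollision}, the right-hand side tends to $0$ in $L^1(\PP)$, hence almost surely along a sequence $\eps\to0$. Lower semicontinuity of $H(\cdot|\bar F^N_t)$ then turns \eqref{gronwall} into \eqref{explicit}, for all $t$ outside a single null set. The bound $\|\nabla v\|_{L^\infty}\le C\|v\|_{H^4}$ gives \eqref{sz1}, and \eqref{sz2} follows.
\end{proof}

\section{Stochastic 2-dimensional Navier--Stokes equation}\label{sec:ns}

The proof above applies to any $v$ as in Definition \ref{defns} and does not use this section. For completeness we show that there is exactly one such $v$, which is \cite[Theorem 3.1]{SZ}.

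We use the standard $L^2$ theory of linear equations (\cite[Theorem 5.1]{Krylov}; see \cite{AV} for the torus). If $w_0\in H^3$ and $g$ is progressive with $\E\int_0^T\|g\|_{H^2}^2\dd t<\infty$, then the equation $\mathrm{d}w=(\Delta w+g)\dd t-\sum_k\sigma_k\cdot\nabla w\circ\mathrm{d}W^k$ has a unique solution in $L^2(\Omega\times[0,T];H^1)$, and for $t\le T$
\begin{equation}\label{linear}
\E\sup_{[0,t]}\|w_s\|_{H^3}^2+\E\int_0^t\|w_s\|_{H^4}^2\dd s\le C_{\sigma,T}\Big(\|w_0\|_{H^3}^2+\E\int_0^t\|g_s\|_{H^2}^2\dd s\Big).
\end{equation}

\begin{proposition}
For every $v_0\in H^3(\T^2)$, equation \eqref{ns} has a unique solution in the sense of Definition \ref{defns}.
\end{proposition}

\begin{proof}
Constants may depend on $v_0$, $\sigma$ and $T$. Let $v^0_t\equiv v_0$. Given $v^n$, put $u^n=K_{2^{-n-1}}*v^n$, and let $v^{n+1}$ be given by Lemma \ref{density} with $D=2$, $\Sigma_k=\sigma_k$, $b=u^n$ and $p_0=v_0$. By induction $\inf v_0\le v^n\le\sup v_0$, so each $u^n$ is an admissible drift.

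\emph{Step 1: uniform bounds.} The kernels $K_\eps$ are bounded in $L^1$. Hence the product inequality $\|uw\|_{H^3}\le C(\|u\|_{L^\infty}\|w\|_{H^3}+\|u\|_{H^3}\|w\|_{L^\infty})$ shows that $g=-\Div(u^nv^{n+1})$ satisfies
\[
\|g\|_{H^2}\le C\big(\|v^n\|_{H^3}+\|v^{n+1}\|_{H^3}\big).
\]
By Lemma \ref{density} and \eqref{linear}, the quantities $e_n(t)=\E\sup_{[0,t]}\|v^n_s\|_{H^3}^2$ are finite, and
\[
e_{n+1}(t)+\E\int_0^t\|v^{n+1}_s\|_{H^4}^2\dd s\le C+C\int_0^t(e_n+e_{n+1})\dd s.
\]
Gronwall's lemma, applied to $\max_{j\le n+1}e_j$, bounds the left-hand side uniformly in $n$.

\emph{Step 2: convergence.} Let $w=v^{n+1}-v^n$ with $n\ge1$. Lemma \ref{chain} with $\Psi(r)=r^2$ and \eqref{kernel} give
\begin{equation}\label{contraction}
\frac{\mathrm{d}}{\mathrm{d}t}\|w\|_{L^2}^2=-2\|\nabla w\|_{L^2}^2+2\big\langle\nabla w,(u^n-u^{n-1})v^n\big\rangle\le C_1\big(\|v^n-v^{n-1}\|_{L^2}^2+4^{-n}\big).
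\end{equation}
So $d_n=\sup_te^{-8C_1t}\|v^{n+1}_t-v^n_t\|_{L^2}^2$ satisfies $d_n\le\frac18(d_{n-1}+4^{-n})$, whence $d_n\le C4^{-n}$. Thus $v^n$ converges in $L^\infty(\Omega;C([0,T];L^2))$, and its limit $v$ solves \eqref{ns}. The limit inherits the pointwise bounds and, by Fatou's lemma, those of Step 1. Lemma \ref{chain} also gives $\frac{\mathrm{d}}{\mathrm{d}t}\|v\|_{L^2}^2=-2\|\nabla v\|_{L^2}^2\le0$.

Finally, if $w$ is the difference of two solutions, the computation in \eqref{contraction} gives $\frac{\mathrm{d}}{\mathrm{d}t}\|w\|_{L^2}^2\le C\|w\|_{L^2}^2$. Hence $w=0$.
\end{proof}

\appendix
\section{Well-posedness of particle system}\label{app}

We follow the classical argument with the logarithmic potential; see \cite{FM,FGP} and \cite[Appendix A]{SZ}.

\begin{proof}[Proof of Proposition \ref{nocollision}]
Constants may depend on everything except $\eps$. The definition of $G_\eps$ gives
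\[
|x|\,|\nabla G_\eps|+|x|^2|\nabla^2G_\eps|\le C,\qquad\|G_\eps\|_{L^1}+\|\Delta G_\eps\|_{L^1}\le C,\qquad\|\nabla G_\eps\|_{L^2}^2\le C|\log\eps|,
\]
and $G_\eps\ge2\pi|\log\eps|-C$ on $\{|x|\le\eps\}$.

Fix $i\ne j$ and apply \eqref{ito} along $X^\eps$ to $\varphi(\bx)=G_\eps(x_i-x_j)$. The functions $L_k\varphi$ and $L_k^2\varphi$ are bounded uniformly in $\eps$, because $\sigma_k$ and $\sigma_k\cdot\nabla\sigma_k$ are Lipschitz. In $b\cdot\nabla\varphi$, the interaction between $i$ and $j$ drops out because $K_\eps\cdot\nabla G_\eps=0$. Therefore
\[
|b\cdot\nabla\varphi|\le\frac{C}{|x_i-x_j|}\sum_{l\ne i,j}\Big(\frac1{|x_i-x_l|}+\frac1{|x_j-x_l|}\Big),
\]
which is integrable on $\T^{2N}$. By \eqref{Feps}, the density of $X^\eps(t)$ is at most $\|\bar\rho_0\|_{L^\infty}^N$. So the initial value and the drift in \eqref{ito} are bounded in $L^1$ uniformly in $\eps$, and the martingale part has expected quadratic variation at most $C|\log\eps|$. Doob's inequality yields
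\[
\E\sup_{[0,T]}\big|G_\eps(X^\eps_i(t)-X^\eps_j(t))\big|\le C|\log\eps|^{1/2}.
\]
Let $\tau_\eps$ be the first time at which two components of $X^\eps$ are at distance at most $\eps$. By Markov's inequality and a sum over pairs, $\PP(\tau_\eps\le T)\le C|\log\eps|^{-1/2}$ for small $\eps$.

Since $K_\eps=K$ on $\{|x|\ge\eps\}$, pathwise uniqueness for smooth coefficients shows that $X^{\eps'}=X^\eps$ up to time $\tau_\eps$ whenever $\eps'<\eps$. Along a sequence $\eps\downarrow0$, the paths $X^\eps$ are therefore almost surely all equal from some index on, and their limit $X^N$ solves \eqref{vortex}. For the same reason, any solution of \eqref{vortex} agrees with $X^\eps$ up to time $\tau_\eps$. This proves uniqueness, and $\PP(X^\eps\ne X^N)\le\PP(\tau_\eps\le T)\to0$.
\end{proof}

\end{document}
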